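\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
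\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Almost algebraicity and arithmeticity]{On almost algebraicity and arithmeticity for automorphism groups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Lie group and $\Lambda$ the integral lattice of a maximal torus of $G$. We show that $\Aut(G)$ is almost algebraic if and only if every derivation of the Lie algebra which maps $\Lambda$ into itself acts on $\Lambda$ semisimply, with eigenvalues whose real parts are rational. We also determine all the groups that occur as $\Aut(G)/\Aut(G)^0$: they are exactly the groups of integer points of linear algebraic groups over $\Q$, and each of them occurs for a two-step nilpotent $G$. The results extend to Lie groups with finitely many components, and to the automorphisms fixing an arbitrary torus pointwise. The two conditions given by Dani and Shah for almost algebraicity turn out not to be sufficient in general. We give a counterexample of the least possible dimension, $8$, supply the missing condition, and identify the Lie algebras for which it is needed.
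\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of a connected Lie group $G$ is determined by its differential, so the group $\Aut(G)$ of Lie automorphisms is a subgroup of $\GL(\fg)$, where $\fg$ is the Lie algebra of $G$. Such a subgroup is called \emph{almost algebraic} if it has finite index in a real algebraic subgroup. For a Lie group $H$ we write $H^0$ for the identity component and $\pi_0(H)=H/H^0$, and we call $H$ \emph{almost connected} if $\pi_0(H)$ is finite. Wigner \cite{W} proved that $\Aut(G)^0$ is almost algebraic. The almost algebraicity of $\Aut(G)$ is therefore the same as the finiteness of $\pi_0(\Aut(G))$; see \cite{D-surv} for the uses of this property.

Earlier criteria are phrased in terms of the maximal torus $C$ of the center of $G$. When $C$ is trivial, $\Aut(G)$ is almost algebraic (\cite{D}, \cite{PW}). Chen and Wu \cite{CW} gave a necessary and sufficient condition for groups with a faithful linear representation. For arbitrary connected $G$, Dani and Shah \cite[Theorem 1.1]{DS} state that $\Aut(G)$ is almost algebraic if and only if
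\begin{enumerate}
\item[(i)] $\Aut(G)$ acts on $C$ through a finite group, and
\item[(ii)] $C$ is trivial or $G/\overline{[G,G]}C$ is simply connected.
\end{enumerate}
These conditions are necessary. We shall confirm that they are sufficient for large classes of groups, including all solvable and all linear ones. They are not sufficient in general, however: \S\,\ref{ex:eight} exhibits an $8$-dimensional group satisfying both, whose automorphism group has infinitely many components. Apart from this, condition (i) presupposes a knowledge of $\Aut(G)$, and a finiteness criterion says nothing about $\pi_0(\Aut(G))$ when that group is infinite.

Our first result is a criterion which holds for all $G$ and involves only linear data. Let $T$ be a maximal torus of $G$ (tori in Lie groups are compact), $\ft$ its Lie algebra, and $\Lambda$ the kernel of $\exp:\ft\to T$. Call an endomorphism of a real vector space \emph{tame} if it is diagonalizable over $\C$ and the real parts of its eigenvalues are rational.

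\begin{theorem}\label{criterion}
For a connected Lie group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Aut(G)$ is almost algebraic;
\item[(b)] $\Aut(G)$ acts on $\pi_1(G)$ through a finite group;
\item[(c)] every derivation $D$ of $\fg$ with $D\Lambda\subset\Lambda$ has tame restriction to $\ft$.
\end{enumerate}
\end{theorem}

The main point here is (c); the equivalence of (a) and (b) can also be extracted from the results on maximal tori in \cite{DS}. Our second result describes the group of components whether or not it is finite. For an algebraic subgroup $\bH$ of $\GL_n$ defined over $\Q$, not necessarily connected, put $\bH(\Z)=\bH\cap\GL_n(\Z)$.

\begin{theorem}\label{classification}
For a group $\Delta$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta\cong\pi_0(\Aut(G))$ for an almost connected Lie group $G$;
\item[(b)] $\Delta\cong\pi_0(\Aut(G))$ for a connected two-step nilpotent Lie group $G$;
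\item[(c)] $\Delta\cong\bH(\Z)$ for some $n$ and some algebraic $\Q$-subgroup $\bH$ of $\GL_n$.
\end{enumerate}
In particular, for almost connected $G$ the group $\pi_0(\Aut(G))$ is finitely presented, residually finite and virtually torsion-free.
\end{theorem}

The theorem concerns isomorphism, not merely commensurability. The distinction matters, since a finite extension of an arithmetic group need not be arithmetic \cite{GP}. The nilpotency class in (b) cannot be lowered, as connected abelian groups yield only $\GL_n(\Z)$ and $\GL_n(\Z)\times\Z/2$. The closest precedent for the implication (c)$\Rightarrow$(b) is the work of Bryant and Groves \cite{BG}, who realize linear algebraic groups through the action of automorphisms on the abelianization of a nilpotent Lie algebra, of class depending on the group.

Theorem~\ref{criterion} and the implication (a)$\Rightarrow$(c) of Theorem~\ref{classification} are special cases of a statement about the group $F_X(G)$ of automorphisms that fix a torus $X$ pointwise. These groups are studied in \cite{DS} for $G$ connected and $X\supset C$; we need neither restriction. Let $G$ be almost connected, and choose a maximal torus $T$ and a maximal compact subgroup $K$ with $X\subset T\subset K$. With $\fx$ the Lie algebra of $X$, put
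\[
\cD_X=\{D|_{\ft}\ :\ D \text{ is a derivation of $\fg$ commuting with } \Ad(K),\ D\fx=0,\ D\Lambda\subset\Lambda\}.
\]

\begin{theorem}\label{general}
Let $G$ be an almost connected Lie group and $X$ a torus in $G$.
\begin{enumerate}
\item $\cD_X\otimes\Q$ acts faithfully on the quotient $\pi_1(G)\otimes\Q$ of $\Lambda\otimes\Q$, as the Lie algebra of a connected algebraic $\Q$-group $\bH$. The action of $\pi_0(F_X(G))$ on $\pi_1(G)\otimes\Q$ has finite kernel, and its image is commensurable with $\bH(\Z)$.
\item $\pi_0(F_X(G))\cong\bH'(\Z)$ for some algebraic $\Q$-subgroup $\bH'$ of some $\GL_n$.
\item $F_X(G)$ is almost connected if and only if every element of $\cD_X$ is tame.
\end{enumerate}
If $G$ is connected, then $\cD_X$ is unchanged when commutation with $\Ad(K)$ is omitted from its definition, and {\rm (3)} is a criterion for $F_X(G)$ to be almost algebraic.
\end{theorem}

From this we obtain corrected forms of Theorems 1.1 and 1.5 of \cite{DS}.

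\begin{corollary}\label{corrected}
Let $G$ be connected and $X$ a torus containing $C$. Then $F_X(G)$ is almost algebraic if and only if
\begin{enumerate}
\item[(ii)$_X$] $C$ is trivial or $G/\overline{[G,G]}X$ is simply connected, and
\item[(iii)$_X$] every derivation $D$ with $D\fx=0$ and $D\Lambda\subset\Lambda$ vanishes on $\ft\cap[\fg,\fg]$.
\end{enumerate}
The group $\Aut(G)$ is almost algebraic if and only if {\rm (i), (ii)} and {\rm (iii)$_C$} hold.
\end{corollary}

Finally we determine when the third condition is needed. Let $R$ be the radical of $G$, $S$ a Levi subgroup with universal covering group $\tilde S$, $\fz$ the center of $\fg$, and $\fc$ the Lie algebra of $C$.

\begin{proposition}\label{range}
In Corollary~\ref{corrected}, condition {\rm (iii)$_X$} holds automatically in each of the following cases:
\begin{enumerate}
\item[(a)] $S\cap R$ is finite, as happens when $\tilde S$ has finite center;
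\item[(b)] $\fc\cap[\fg,\fg]=0$, as happens when $G$ has a linear representation with discrete kernel;
\item[(c)] every nilpotent derivation of $\fg$ vanishes on $\fz\cap[\fg,\fg]$.
\end{enumerate}
Conversely, if $\tilde S$ has infinite center and {\rm (c)} fails, then some connected Lie group with Lie algebra $\fg$ satisfies {\rm (i)} and {\rm (ii)} although its automorphism group is not almost algebraic.
\end{proposition}

After the preliminaries in \S\,2, we compare $F_X(G)$ with a real algebraic group in \S\,3. The arithmetic arguments occupy \S\,4, and the two-step nilpotent groups are constructed in \S\,5. The results above are deduced in \S\,6, and \S\,7 contains examples. The counterexample in \S\,\ref{ex:eight} can be checked independently of the rest.

\section{Notations and preliminaries}

In \S\S\,2--4, $G$ is almost connected and $X\subset T\subset K$ are as in Theorem~\ref{general}. With the compact-open topology $\Aut(G)$ is a Lie group \cite{H1}. We write $\sigma_g$ for conjugation by $g$. Let $C$ be the maximal torus of the center of $G^0$, let $A$ be the identity component of the center of $K^0$, and let $\Phi=K/K^0$. Lie algebras are denoted by the corresponding gothic letters, and $\Lambda_A=\Lambda\cap\fa$. We have
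\[
\fz\cap\fk=\fc\subset\fa,\qquad \fk=\fa\oplus[\fk,\fk],\qquad \ft=\fa\oplus(\ft\cap[\fk,\fk]),
\]
and the last decomposition is rational with respect to $\Lambda$. We use the following known results.

\smallskip
\noindent(F1) \cite[Ch.\,XV, Theorem 3.1]{H2} The maximal compact subgroups of $G$ are conjugate. There are $\Ad(K)$-invariant subspaces $\mathfrak e_1,\dots,\mathfrak e_l$ of $\fg$ such that $(Y_1,\dots,Y_l,k)\mapsto\exp Y_1\cdots\exp Y_l\,k$ is a diffeomorphism of $\mathfrak e_1\times\dots\times\mathfrak e_l\times K$ onto $G$.

\smallskip
Thus $G=G^0K$, $K\cap G^0=K^0$ and $\pi_1(G)=\pi_1(K^0)$. Hence $\Lambda=\pi_1(T)$ maps onto $\pi_1(G)$, and $\pi_1(G)\otimes\R=\ft/(\ft\cap[\fk,\fk])$. We identify this space with $\fa$.

\smallskip
\noindent(F2) If $K'$ is a compact Lie group, then $K'=K'^0F$ for a finite subgroup $F$ \cite{L}, and $\Aut(K')^0$ consists of the conjugations by elements of $K'^0$ \cite{I}.

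\smallskip
\noindent(F3) \cite[Ch.\,3]{PR} A real algebraic group is almost connected, and its image under an algebraic representation is almost algebraic. The group of real points of a simply connected semisimple $\R$-group is connected. We also use Chevalley's theorem that compact subgroups of $\GL_n(\R)$ are algebraic.

\smallskip
\noindent(F4) \cite[Ch.\,4]{PR} A surjective $\Q$-morphism of algebraic groups maps arithmetic subgroups to arithmetic subgroups. Arithmetic groups are finitely presented, residually finite and virtually torsion-free, and preserve a lattice in every $\Q$-representation. For a $\Q$-anisotropic algebraic torus $\bT$, the quotient $\bT(\R)/\bT(\Z)$ is compact.

\smallskip
A \emph{congruence subgroup} of a $\Q$-group $\bM\subset\GL_n$ is a subgroup of $\bM(\Q)$ which contains $\{\gamma\in\bM(\Z):\gamma\equiv1\bmod q\}$ with finite index, for some $q$. The notion is independent of the embedding. Torsion-free congruence subgroups exist, and the preimage of a congruence subgroup under a $\Q$-morphism contains a congruence subgroup.

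\begin{lemma}\label{der}
Let $D$ be a derivation of $\fg$ with $D\ft\subset\ft$. Then $D\ft\subset\fc$, and $D$ vanishes on $\ft\cap[\fk,\fk]$. If $G$ is connected, then $D$ agrees on $\ft$ with a derivation commuting with $\Ad(K)$.
\end{lemma}

\begin{proof}
For $Y\in\ft$, the operator $[D,\ad Y]=\ad(DY)$ commutes with $\ad Y$. Since $\ad Y$ is semisimple, so is the operator $[\,\cdot\,,\ad Y]$ on $\End(\fg)$, and hence $[D,\ad Y]=0$. Thus $DY\in\fz\cap\ft=\fc$. By Whitehead's lemma $D$ agrees on $[\fk,\fk]$ with an inner derivation of $\fg$. So for $Y\in\ft\cap[\fk,\fk]$ the vector $DY$ lies in both the image and the kernel of $\ad Y$, and is zero.

If $G$ is connected then so is $K$. Let $\bar D=\int_K\Ad(k)D\Ad(k)^{-1}dk$, the Haar measure being normalized. As $K$ fixes $\fa$ pointwise and $D\fa\subset\fa$, we have $\bar D=D$ on $\fa$. As $\bar D$ commutes with $\ad\fk$, it maps $\fk$ into $\fz$ and so vanishes on $[\fk,\fk]$. Hence $\bar D=D$ on $\ft$.
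\end{proof}

\begin{lemma}\label{extend}
Let $\beta\in\Aut(K)$ and $a\in\Aut(\fg)$ satisfy $a|_{\fk}=d\beta$ and $a\Ad(k)a^{-1}=\Ad(\beta(k))$ for all $k\in K$. Then there is a unique $\alpha\in\Aut(G)$ with $\alpha|_K=\beta$ and $d\alpha=a$.
\end{lemma}

\begin{proof}
Since $\pi_1(G)=\pi_1(K^0)$ and $a|_{\fk}=d\beta$, the automorphism defined by $a$ on the universal covering group of $G^0$ preserves $\pi_1(G)$. It descends to $\alpha_0\in\Aut(G^0)$, which equals $\beta$ on $K^0$. Comparing differentials gives $\alpha_0\sigma_k=\sigma_{\beta(k)}\alpha_0$ on $G^0$. Therefore $gk\mapsto\alpha_0(g)\beta(k)$ is a well-defined automorphism of $G=G^0K$. Uniqueness is clear.
\end{proof}

\section{Structure of the group of automorphisms fixing a torus}

Put $\Delta=\pi_0(F_X(G))$ and $\cA=\{\alpha\in F_X(G):\alpha(K)=K\}$. Homotopic maps act in the same way on $\pi_1(G)$, so we have a representation $r:\Delta\to\GL(\fa)$. On the class of $\alpha\in\cA$ it is given by $d\alpha|_{\fa}$. We begin with a reduction by conjugacy, of the kind used for maximal tori in \cite{D}, \cite{PW} and \cite[\S\,4]{DS}.

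\begin{lemma}\label{onto}
The map $\cA\to\Delta$ is surjective. In particular $r(\Delta)\subset\GL(\Lambda_A)$.
\end{lemma}

\begin{proof}
Let $\alpha\in F_X(G)$. By (F1), $\alpha(K)=gKg^{-1}$ with $g=\exp Y_1\cdots\exp Y_l$ and $Y_i\in\mathfrak e_i$. Every $x\in X$ lies in $\alpha(K)$, so $xgx^{-1}K=gK$. The uniqueness in (F1) gives $\Ad(x)Y_i=Y_i$ for all $i$. Hence $\sigma_g\in F_X(G)^0$, and $\sigma_g^{-1}\alpha\in\cA$.
\end{proof}

Consider the real algebraic group
\[
L=\{a\in\Aut(\fg)\ :\ a \text{ commutes with }\Ad(K),\ a\fk=\fk,\ a|_{\fx}=1\}.
\]
It is normalized by $d\alpha$ for all $\alpha\in\cA$. If an automorphism $a$ commutes with $\Ad(K)$ and preserves $\fk$, then $\ad(aY)=\ad Y$ for $Y\in\fk$, so that
\begin{equation}\label{central}
(a-1)\fk\subset\fc\qquad\text{and}\qquad a|_{[\fk,\fk]}=1 .
\end{equation}
We write $r(a)=a|_{\fa}$ for $a\in L$ as well. Let $L_1$ be the kernel of $r$ on $L$, and let $J=r(L)$, an almost algebraic subgroup of $\GL(\fa)$. The automorphisms constructed next are, on $K$, twisted analogues of the shear automorphisms of \cite{D-surv} and \cite{DS}.

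\begin{proposition}\label{section}
There is an integer $m\ge1$ such that the group
\[
\cB=\{a\in L\ :\ r(a)\in\GL(\Lambda_A),\ r(a)\equiv1\bmod m\}
\]
admits a homomorphism $\iota:\cB\to\cA$ with the following properties.
\begin{enumerate}
\item $\iota(a)$ has differential $a$. For $a\in L_1$ it fixes $K$ pointwise, and $\iota|_{L_1}$ is continuous.
\item For $\alpha\in\cA$ and $a\in\cB$, the automorphisms $\alpha\iota(a)\alpha^{-1}$ and $\iota(d\alpha\,a\,d\alpha^{-1})$ have the same class in $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K^0F$ with $F$ finite and put $K_1=[K^0,K^0]F$. Then $K=AK_1$, and $A\cap K_1$ is finite, of order $m_0$ say. The formula $\lambda_0(tk_1)=t^{m_0}$, for $t\in A$ and $k_1\in K_1$, defines a continuous map $\lambda_0:K\to A$. It is a crossed homomorphism, that is, $\lambda_0(kk')=\lambda_0(k)\,\sigma_k(\lambda_0(k'))$. Put $\lambda=\lambda_0^{|\Phi|}$ and $m=m_0|\Phi|$.

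For $a\in\cB$ let $e_a$ be the endomorphism of $A$ with differential $(r(a)-1)/m$. It commutes with conjugation by $K$, and takes values in $C$ by \eqref{central}. Hence
\[
\beta_a(k)=e_a(\lambda(k))\,k
\]
defines an endomorphism of $K$. Its differential is $r(a)$ on $\fa$ and $1$ on $[\fk,\fk]$, so $d\beta_a=a|_{\fk}$. In additive notation $e_{ab}=r(a)e_b+e_a$, which gives $\beta_a\beta_b=\beta_{ab}$. In particular $\beta_a\in\Aut(K)$. Since $\Ad(C)$ is trivial, $\Ad(\beta_a(k))=\Ad(k)=a\Ad(k)a^{-1}$. Let $\iota(a)$ be the automorphism attached to $(\beta_a,a)$ by Lemma~\ref{extend}. Then $\iota$ is a homomorphism into $\cA$. For $a\in L_1$ we have $\beta_a=1$, and (1) follows.

For (2) put $a'=d\alpha\,a\,d\alpha^{-1}\in\cB$. The crossed homomorphisms $\alpha\lambda_0\alpha^{-1}$ and $\lambda_0$ agree on $K^0=A[K^0,K^0]$, so their ratio is a $1$-cocycle of $\Phi$ in $A$. Since $|\Phi|$ annihilates $H^1(\Phi,A)$, there is $t\in A$ with $\alpha\lambda\alpha^{-1}(k)=\lambda(k)\,t\,\sigma_k(t)^{-1}$ for all $k\in K$. With $s=e_{a'}(t)\in C$ we get
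\[
\alpha\iota(a)\alpha^{-1}(k)=e_{a'}\bigl(\alpha\lambda\alpha^{-1}(k)\bigr)\,k=s\,\beta_{a'}(k)\,s^{-1}.
\]
Thus $\alpha\iota(a)\alpha^{-1}$ and $\sigma_s\iota(a')$ agree on $K$. Both have differential $a'$, so they are equal. Finally $\sigma_s\in F_X(G)^0$.
\end{proof}

\begin{proposition}\label{commens}
The representation $r:\Delta\to\GL(\Lambda_A)$ has finite kernel, and its image is commensurable with $J\cap\GL(\Lambda_A)$.
\end{proposition}

\begin{proof}
We first note that the conjugations by elements of $K^0$ have finite index in the group of automorphisms of $K$ which are trivial on $A$. Indeed, those automorphisms which are also trivial on $\Phi$ and inner on $[\fk,\fk]$ form a subgroup of finite index. After composition with a conjugation by $K^0$, each of them is trivial on $K^0$ and on $\Phi$, and so is given by a $1$-cocycle of $\Phi$ in the center $Z(K^0)$. Coboundaries give conjugations by $Z(K^0)$, and $H^1(\Phi,Z(K^0))$ is finite, being a compact Lie group of finite exponent.

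By Lemma~\ref{onto}, the elements of a subgroup of finite index in $\ker r$ are therefore represented by automorphisms $\alpha\in\cA$ with $\alpha|_K=\sigma_k|_K$ for some $k\in K^0$. Such a $k$ lies in the centralizer of the torus $X$ in $K^0$, which is connected, so $\sigma_k\in F_X(G)^0$. The automorphism $\sigma_k^{-1}\alpha$ fixes $K$ pointwise, and hence belongs to $\iota(L_1)$. As $L_1$ is almost connected, $\ker r$ is finite.

By Proposition~\ref{section}, $r(\Delta)$ contains $r(\cB)$, which has finite index in $J\cap\GL(\Lambda_A)$. It remains to show that a subgroup of finite index in $r(\Delta)$ lies in $J$. The differentials of the elements of $\cA$ belong to
\[
L'=\{a\in\Aut(\fg)\ :\ a\text{ normalizes }\Ad(K),\ a\fk=\fk,\ a|_{\fx}=1\},
\]
which is algebraic by (F3). So it suffices to show that $a|_{\fa}\in J$ for $a\in L'^0$. By (F2) applied to $\Ad(K)$, we can write $a=\Ad(k)b$ with $k\in K^0$ and $b$ commuting with $\Ad(K)$. Then $b\fk=\fk$, $b|_{\fa}=a|_{\fa}$, and $b$ is trivial on $[\fk,\fk]$ by \eqref{central}. Since $a$ fixes $\fx$ pointwise and preserves $\fa$ and $[\fk,\fk]$, it fixes the $\fa$-component of each element of $\fx$. Hence $b|_{\fx}=1$. Thus $b\in L$ and $a|_{\fa}=r(b)\in J$.
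\end{proof}

\section{Arithmeticity of the group of components}

We give $\fa$ the rational structure defined by $\Lambda_A$. Let $\fj$ be the Lie algebra of $J$ and put $\fh=\fj\cap\End(\Lambda_A\otimes\Q)$. The group $J$ need not be defined over $\Q$, so we pass to its rational part.

\begin{lemma}\label{rational}
There is a connected $\Q$-group $\bH$ whose Lie algebra over $\Q$ is $\fh$. The group $r(\Delta)$ normalizes $\bH$ and is commensurable with $\bH(\Z)$.
\end{lemma}

\begin{proof}
Let $\bJ$ be the Zariski closure of $J$ in $\GL(\fa\otimes\C)$, and $\bJ'$ the intersection of its conjugates $\tau(\bJ)$ under all field automorphisms $\tau$ of $\C$. Then $\bJ'$ is defined over $\Q$ and has the same rational points as $\bJ$. Its Lie algebra is $\bigcap_\tau\tau(\fj\otimes\C)$, whose set of rational points is $\fh$. Take $\bH=\bJ'^0$. Both $\bH(\Z)$ and $J\cap\GL(\Lambda_A)$ have finite index in $\bJ'(\Z)$, so Proposition~\ref{commens} gives the commensurability. By Lemma~\ref{onto}, $r(\Delta)$ normalizes $J$ and preserves $\Lambda_A$, so it normalizes $\fh$ and $\bH$.
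\end{proof}

\begin{lemma}\label{finite}
$\bH(\Z)$ is finite if and only if every element of $\fh$ is tame.
\end{lemma}

\begin{proof}
Suppose that $\bH(\Z)$ is finite and let $D\in\fh$. Its nilpotent part $D_n$ lies in $\fh$, and $\exp(kD_n)\in\bH(\Z)$ for a suitable integer $k\ge1$. Hence $D_n=0$. The smallest algebraic subgroup of $\bH$ whose Lie algebra contains $D$ is therefore a $\Q$-torus. It is the almost direct product of a split torus $\bT_1$ and an anisotropic torus $\bT_2$, and accordingly $D=D_1+D_2$ with $D_1,D_2$ rational. The eigenvalues of $D_1$ are rational. Since $\bT_2(\Z)$ is finite, $\bT_2(\R)$ is compact by (F4), so the eigenvalues of $D_2$ are purely imaginary. Thus $D$ is tame.

Conversely, suppose that all elements of $\fh$ are tame and that $\bH(\Z)$ is infinite. By (F4) it contains an element $\gamma$ of infinite order. Replacing $\gamma$ by a power, we may assume that the Zariski closure $\bT$ of $\langle\gamma\rangle$ is connected. It is a commutative $\Q$-group, and it is a torus because $\fh$ has no nonzero nilpotent element. By Kronecker's theorem some weight $\chi$ of $\bT$ on $\fa\otimes\C$ has $|\chi(\gamma)|\ne1$. For rational $D$ in the Lie algebra of $\bT$ we have $d(\chi\bar\chi)(D)=2\operatorname{Re}d\chi(D)\in\Q$. A character of $\bT$ is determined by its differential, so $\chi\bar\chi$ is defined over $\Q$. Then $|\chi(\gamma)|^2$ is a positive rational number and an algebraic unit. It therefore equals $1$, a contradiction.
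\end{proof}

To pass from commensurability to isomorphism we need a way of recognizing groups of integer points. The first step of the next proof is a known construction for finite extensions of arithmetic groups; cf.\ \cite{GP}, \cite{BaG}.

\begin{lemma}\label{recognition}
Let a group $\Delta$ act on a connected linear algebraic $\Q$-group $\bM$ by $\Q$-automorphisms $c_\delta$, preserving a congruence subgroup $\Gamma$. Let $j:\Gamma\to\Delta$ be an injective homomorphism with image of finite index, such that
\[
c_{j(\gamma)}=\sigma_\gamma,\qquad \delta j(\gamma)\delta^{-1}=j(c_\delta\gamma)\qquad(\gamma\in\Gamma,\ \delta\in\Delta).
\]
Then $\Delta\cong\bH'(\Z)$ for some $\Q$-subgroup $\bH'$ of some $\GL_n$.
\end{lemma}

\begin{proof}
The two identities show that $\{(\gamma^{-1},j(\gamma)):\gamma\in\Gamma\}$ is a normal subgroup of $\bM\rtimes\Delta$. The quotient $\bH_1$ is a disjoint union of copies of $\bM$ indexed by $\Delta/j(\Gamma)$, and its group operations are $\Q$-morphisms. So $\bH_1$ is a linear algebraic $\Q$-group with identity component $\bM$. It contains $\Delta$ in $\bH_1(\Q)$, with $\Delta\cap\bM=\Gamma$.

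Take a faithful $\Q$-representation of $\bH_1$. As $\Gamma$ preserves a lattice, so does $\Delta$. Using a basis of this lattice, and adding the regular representation of $\bH_1/\bM$ by permutation matrices, we get an embedding $\bH_1\subset\GL_k$ with $\Delta\subset\bH_1(\Z)$. An element of $\bH_1(\Z)$ congruent to $1$ modulo $q\ge2$ lies in $\bM$. We choose $q$ so that all these elements lie in $\Gamma$. If $F$ denotes the image of $\Delta$ in $\GL_k(\Z/q)$, then
\[
\Delta=\{h\in\bH_1(\Z)\ :\ h\bmod q\in F\}.
\]
Choose a surjection of $F$-modules $\pi:\Z[F]^k\to(\Z/q)^k$. The group $\bH'=\bH_1\times F$ acts faithfully on $\Q^k\oplus\Q[F]^k$, and this space contains the lattice
\[
\Omega=\{(v,y)\in\Z^k\oplus\Z[F]^k\ :\ v\bmod q=\pi(y)\}.
\]
Since $\Omega$ projects onto $\Z^k$, a pair $(h,f)$ stabilizes $\Omega$ exactly when $h\in\bH_1(\Z)$ and $h\bmod q=f$. With respect to a basis of $\Omega$ we thus have $\bH'(\Z)\cong\Delta$.
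\end{proof}

\begin{proposition}\label{exact}
The group $\Delta=\pi_0(F_X(G))$ satisfies the hypotheses of Lemma~\ref{recognition} for suitable $\bM$, $\Gamma$ and $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: coverings of $\bH$.} Take a Levi decomposition $\bH=\bU\rtimes(\bS_0\bT)$ over $\Q$, where $\bU$ is the unipotent radical, $\bS_0$ is semisimple, and $\bT$ is the connected center of the Levi subgroup. Let $\bS\to\bS_0$, $s\mapsto\bar s$, be the simply connected covering. For $e\ge1$ let $\bM_e=\bU\rtimes(\bS\times\bT)$, with $(s,t)$ acting as conjugation by $\bar st^e$. Then $p_e(u,s,t)=u\bar st^e$ is an isogeny $\bM_e\to\bH$.

Every $\Q$-automorphism of $\bH$ lifts to a $\Q$-automorphism of $\bM_e$. This is clear for conjugations by $\bU(\Q)$ and for automorphisms preserving $\bS_0\bT$, and the general case follows because Levi $\Q$-subgroups are conjugate under $\bU(\Q)$ \cite{M}. The lift is unique, since $\bM_e$ is connected and $\ker p_e$ is finite. So the conjugation action of $r(\Delta)$ on $\bH$ lifts to an action $\delta\mapsto c_\delta$ of $\Delta$ on $\bM_e$.

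\emph{Step 2: a lift to $L/L_1^0$.} The map $r:L/L_1^0\to J$ is a finite covering, and $\bH(\R)^0\subset J$. The identity component $E$ of the preimage of $\bH(\R)^0$ is a covering group of $\bH(\R)^0$; let $e$ be its degree. We claim that $p_e$ maps
\[
\pi_1(\bM_e(\R)^0)=\pi_1(\bS(\R))\times\pi_1(\bT(\R)^0)
\]
into the subgroup $\pi_1(E)$ of $\pi_1(\bH(\R)^0)$. The second factor is mapped to $e$-th powers, which lie in this subgroup of index $e$. For the first factor, Levi's theorem lifts the inclusion of the Lie algebra of $\bS(\R)$ in $\fj$ to a homomorphism into the Lie algebra of $L$. As $\bS$ is simply connected, $L$ is linear and $\bS(\R)$ is connected, this integrates to a homomorphism $\bS(\R)\to L$. So $p_e|_{\bS(\R)}$ factors through $E$, which proves the claim.

Hence there is a unique continuous homomorphism $\theta_e:\bM_e(\R)^0\to L/L_1^0$ with $r\theta_e=p_e$. Put $\bM=\bM_{2e}$ and $p=p_{2e}$. The morphism $\bM\to\bM_e$, $(u,s,t)\mapsto(u,s,t^2)$, commutes with the action of $\Delta$ and maps $\bM(\R)$ into $\bM_e(\R)^0$. Composing it with $\theta_e$ gives $\theta:\bM(\R)\to L/L_1^0$ with $r\theta=p$. If $\alpha\in\cA$ has class $\delta$, the uniqueness of $\theta_e$ yields
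\begin{equation}\label{equiv}
d\alpha\,\theta(x)\,d\alpha^{-1}=\theta(c_\delta x)\qquad(x\in\bM(\R)).
\end{equation}

\emph{Step 3: the embedding $j$.} Choose a torsion-free congruence subgroup $\Gamma_1$ of $\bM$ such that $p(\Gamma_1)$ consists of elements of $\GL(\Lambda_A)$ congruent to $1$ modulo $m$. Then $\theta(\Gamma_1)\subset\cB/L_1^0$. By Proposition~\ref{section}(1), $\iota$ induces a homomorphism $\cB/L_1^0\to\Delta$. Let $j:\Gamma_1\to\Delta$ be its composite with $\theta$. We have $rj=p$, so $j$ is injective. By (F4), Lemma~\ref{rational} and the finiteness of $\ker r$, its image has finite index. By uniqueness of lifts, $c_{j(\gamma)}=\sigma_\gamma$.

In particular $j(\Gamma_1)$ preserves $\Gamma_1$, so there are only finitely many groups $c_\delta(\Gamma_1)$. Their intersection $\Gamma$ is a $\Delta$-invariant congruence subgroup. For $\gamma\in\Gamma$ the identity $\delta j(\gamma)\delta^{-1}=j(c_\delta\gamma)$ follows from Lemma~\ref{onto}, \eqref{equiv} and Proposition~\ref{section}(2).
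\end{proof}

\section{Two-step nilpotent groups with prescribed group of components}

The notation of this section is independent of \S\S\,2--4.

\begin{theorem}\label{realize}
For every algebraic $\Q$-subgroup $\bH$ of $\GL_n$ there is a connected two-step nilpotent Lie group $G$ with $\pi_0(\Aut(G))\cong\bH(\Z)$.
\end{theorem}

We encode $\bH$ in a family of complex cones, and each cone in the multiplication between two consecutive degrees of its coordinate ring. The second step is the familiar passage from sheaves to Kronecker modules; cf.\ \cite{AK}. The cones are chosen non-real so that the automorphisms which are trivial on the central torus form a connected group. A quaternionic summand prevents $-1$ from acting on that torus.

\subsection{The construction}
Replacing $h\in\bH$ by $\operatorname{diag}(h,1)$ if necessary, we assume $n\ge2$. Let
\[
V=M_n(\R)\oplus\R^3,\qquad\Lambda=M_n(\Z)\oplus\Z^3,\qquad W=V\otimes\C .
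\]
For $h\in\GL_n(\Z)$ define $g_h\in\GL(\Lambda)$ by $g_h(x,v)=(hx,v)$. For a nonzero row $\eta'\in\C^n$ and a nonzero $\zeta'\in\C^3$ put
\[
Y(\eta',\zeta')=\{(y\eta',t\zeta')\ :\ y\in\C^n\text{ a column},\ t\in\C\}\subset W .
\]
Fix $\eta,\zeta$ such that the $2n+6$ coordinates of $\eta,\zeta,\bar\eta,\bar\zeta$ are algebraically independent over $\Q$, and let $Y_0=Y(\eta,\zeta)$. Let $\bH_1,\dots,\bH_l$ be the connected components of $\bH(\C)$. For $1\le k\le l$ let $Y_k$ be the Zariski closure of
\[
\{(th,(t,it,t'))\ :\ h\in\bH_k,\ t,t'\in\C\}.
\]
Let $\cY$ consist of $Y_0,\dots,Y_l$ and their complex conjugates. These are irreducible cones of dimension at least $2$, and none is contained in another. Indeed, $Y_0$ and $\bar Y_0$ are distinct and of equal dimension, and so are the $Y_k,\bar Y_k$ with $k\ge1$. The latter cones contain points $(x,v)$ with $x$ invertible and satisfy $v_2=\pm iv_1$, whereas $Y_0$ and $\bar Y_0$ have neither property.

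Choose $d\ge1$ such that every $Y\in\cY$ is defined by forms of degree $d+1$. Let $P_Y$ be the space of restrictions to $Y$ of forms of degree $d$. Let $Q_Y$ be the dual of the space of restrictions to $Y$ of forms of degree $d+1$; it is spanned by the evaluations $\varepsilon^Y_\xi$ at points $\xi\in Y$. Define $\omega:P_Y\times Q_Y\to W$ by $w(\omega(p,\phi))=\phi(wp)$ for $w\in W^*$. Thus
\[
\omega(p,\varepsilon_\xi^Y)=p(\xi)\,\xi .
\]
On the quaternions $\Hq$, with conjugation $x\mapsto x^*$, put $\omega(x,y)=\operatorname{Im}(x^*y)$, where $\operatorname{Im}\Hq$ is identified with the summand $\R^3$ of $V$. Extend these pairings to an alternating $\C$-bilinear map $\omega$ from
\[
E_\C=(\Hq\otimes\C)\oplus\bigoplus_{Y\in\cY}(P_Y\oplus Q_Y)
\]
to $W$, all other pairs of summands being orthogonal. Complex conjugation gives antilinear maps $P_Y\to P_{\bar Y}$ and $Q_Y\to Q_{\bar Y}$. Together with $\Hq\subset\Hq\otimes\C$ they define a real form $E$ of $E_\C$, and $\omega(E,E)\subset V$.

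Let $\fg=E\oplus V$, with $V$ central and with bracket $\omega$ on $E$. Let $G$ be the quotient of the corresponding simply connected group by $\exp\Lambda$. The automorphisms of $G$ are the automorphisms of $\fg$ preserving $\Lambda$. Hence $\Aut(G)=\Hom(E,V)\rtimes\Sigma$, where
\[
\Sigma=\{(u,g)\in\GL(E)\times\GL(\Lambda)\ :\ \omega(ux,uy)=g\,\omega(x,y)\text{ for all }x,y\in E\}.
\]

\subsection{Determination of $\Sigma$}

\begin{lemma}\label{rankone}
For $0\ne\xi\in W$, the space $R_\xi=\{x\in E_\C:\omega(x,E_\C)\subset\C\xi\}$ is spanned by the $\varepsilon_\xi^Y$ with $\xi\in Y\in\cY$.
\end{lemma}

\begin{proof}
These vectors lie in $R_\xi$. A vector lies in $R_\xi$ only if each of its components does, so we examine the summands separately. If $0\ne p\in P_Y$, then $\omega(p,Q_Y)$ contains a dense subset of $Y$, and has dimension at least $2$. If $0\ne x\in\Hq\otimes\C\cong M_2(\C)$, the right ideal generated by $x^*$ is either the whole algebra or a plane not containing $1$. So $\omega(x,\Hq\otimes\C)$ also has dimension at least $2$.

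Finally let $0\ne\phi\in Q_Y\cap R_\xi$, viewed as a functional on the forms of degree $d+1$ on $W$. It kills all products $wp$ with $w(\xi)=0$, and these span the forms vanishing at $\xi$. So $\phi$ is a nonzero multiple of evaluation at $\xi$. As $\phi$ kills the forms defining $Y$, we get $\xi\in Y$.
\end{proof}

\begin{lemma}\label{quat}
Let $u\in\GL_\R(\Hq)$ and $s=\pm1$ satisfy $\omega(ux,uy)=s\,\omega(x,y)$ for all $x,y\in\Hq$. Then $s=1$, and $u$ is left multiplication by a unit quaternion.
\end{lemma}

\begin{proof}
The coordinates of $\omega(x,y)$ are $\langle J_kx,y\rangle$, where $J_1,J_2,J_3$ are the right multiplications by the standard imaginary units. So $u^tJ_ku=sJ_k$ for each $k$, whence $u^tJ_1J_2^{-1}J_3u=sJ_1J_2^{-1}J_3$. Since $J_1J_2^{-1}J_3=\pm1$, we get $u^tu=s$. Therefore $s=1$, and $u$ is orthogonal and commutes with all right multiplications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
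It suffices to show that the projection $\Sigma\to\GL(\Lambda)$ has image $\{g_h:h\in\bH(\Z)\}$ and connected kernel. For $h\in\bH(\Z)$ the real map $g=g_h$ permutes $\cY$. Define $u$ by $p\mapsto p\circ g^{-1}$ on $P_Y$, by $\varepsilon_\xi^Y\mapsto\varepsilon_{g\xi}^{gY}$ on $Q_Y$, and as the identity on $\Hq$. Then $(u,g)\in\Sigma$.

Conversely let $(u,g)\in\Sigma$. Then $uR_\xi=R_{g\xi}$. By Lemma~\ref{rankone}, $g$ preserves the union of the cones in $\cY$, and so permutes them. Also $u$ preserves the span $Q=\bigoplus Q_Y$ of the $R_\xi$, and hence its $\omega$-orthogonal $Q^\perp=Q\oplus(\Hq\otimes\C)$. On $Q^\perp/Q$ it induces a map $u_{\Hq}\in\GL_\R(\Hq)$ with $\omega(u_{\Hq}x,u_{\Hq}y)=g\,\omega(x,y)$.

Take a field automorphism of $\C$ which fixes $\bar\Q$ and the coordinates of $\zeta,\bar\eta,\bar\zeta$, and interchanges the first two coordinates of $\eta$. It commutes with $g$, moves $Y_0$, and preserves every other member of $\cY$. It follows that $gY_0=Y_0$. The condition $gY(\eta',\zeta')\subset Y(\eta',\zeta')$ defines a closed $\Q$-subvariety of $\mathbb P^{n-1}\times\mathbb P^2$. It holds at the generic point $([\eta],[\zeta])$, so it holds everywhere. Taking intersections of the spaces $Y(\eta',\zeta')$, we see that $g$ preserves every line in $0\oplus\C^3$ and every space $\C^n\eta'\oplus0$. So $g$ is a scalar $s=\pm1$ on $\R^3$. Taking for $\eta'$ the basis vectors and their pairwise sums, we find that $g$ acts on all columns of a matrix by the same $h\in\GL_n(\Z)$. Lemma~\ref{quat} gives $s=1$, so $g=g_h$.

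The point $(1,(1,i,0))$ lies on a member of $\cY$, and hence so does its image $(h,(1,i,0))$. As $h$ is invertible and $v_2=iv_1\neq0$ at this point, that member is some $Y_k$ with $k\ge1$. So $h$ is in the Zariski closure of $\bH_k$ in $M_n(\C)$. Being invertible, it lies in $\bH_k$. Thus $h\in\bH(\Z)$, and the image is as claimed.

Now let $g=1$ and fix $Y\in\cY$. For $\xi$ in a dense open subset of $Y$ we have $R_\xi=\C\varepsilon_\xi^Y$, so $\varepsilon^Y_\xi$ is an eigenvector of $u$. Hence $Y$ is covered by the finitely many closed sets $\{\xi\in Y:u\varepsilon_\xi^Y=\mu\varepsilon^Y_\xi\}$, with $\mu$ an eigenvalue of $u$. Since $Y$ is irreducible, $u$ is a scalar $\mu_Y$ on $Q_Y$, and $\mu_{\bar Y}=\overline{\mu_Y}$ because $u$ is real. With Lemma~\ref{quat} we obtain a homomorphism
\[
u\mapsto(\mu_{Y_0},\dots,\mu_{Y_l},u_{\Hq})\in(\C^*)^{l+1}\times S^3
\]
on the kernel of $\Sigma\to\GL(\Lambda)$. It has a continuous section: act by $\mu_Y$ on $Q_Y$, by $\mu_Y^{-1}$ on $P_Y$, and by left multiplication on $\Hq$. An element $u$ of its kernel is trivial on $Q$ and on $Q^\perp/Q$. It is trivial on $E_\C/Q^\perp$ too, since $\omega(ux-x,Q)=0$ for all $x$. This last kernel is thus a unipotent real algebraic group, and is connected. So the kernel of $\Sigma\to\GL(\Lambda)$ is connected.
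\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{general}]
The Lie algebra of $L$ consists of the derivations that commute with $\Ad(K)$, preserve $\fk$ and vanish on $\fx$. A derivation commuting with $\Ad(K)$ maps $\fk$ into $\fz$ and vanishes on $[\fk,\fk]$, so it preserves $\fk$ if and only if it preserves $\ft$. Restriction to $\fa$ therefore identifies $\cD_X\otimes\Q$ with $\fh$. Tameness is unaffected by this restriction and by nonzero rational multiples. Now (1) follows from Proposition~\ref{commens} and Lemma~\ref{rational}, (2) from Proposition~\ref{exact} and Lemma~\ref{recognition}, and (3) from (1) and Lemma~\ref{finite}.

Let $G$ be connected. The assertion on $\cD_X$ follows from Lemma~\ref{der}. The open subgroup $F_X(G)\cap\Aut(G)^0$ of $F_X(G)$ is cut out of $\Aut(G)^0$ by the equations $d\alpha|_{\fx}=1$, so it is almost algebraic by Wigner's theorem. Hence $F_X(G)$ is almost algebraic exactly when it is almost connected.
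\end{proof}

\begin{proof}[Proofs of Theorems~\ref{criterion} and~\ref{classification}]
Apply Theorem~\ref{general} with $X$ trivial. Its parts (1) and (3), with the last assertion, give Theorem~\ref{criterion}. Part (2) gives (a)$\Rightarrow$(c) in Theorem~\ref{classification}. The implication (c)$\Rightarrow$(b) is Theorem~\ref{realize}, and (b)$\Rightarrow$(a) is trivial. The final statement follows from (F4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corrected}]
By Lemma~\ref{der} an element of $\cD_X$ maps $\ft$ into $\fc\subset\fx$. Its square is therefore zero, and it is tame only if it vanishes. So $F_X(G)$ is almost algebraic if and only if $\cD_X=0$. Let $\cD'$ consist of the elements of $\cD_X$ that vanish on $\ft\cap[\fg,\fg]$. Condition (iii)$_X$ says that $\cD_X=\cD'$. We show that (ii)$_X$ is equivalent to $\cD'=0$. Put $B=G/\overline{[G,G]}X$, and note that $\Lambda$ maps onto $\pi_1(B)$.

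If (ii)$_X$ fails, choose $0\ne c\in\Lambda\cap\fc$ and a character $\chi:B\to\R/\Z$ that is nonzero on $\pi_1(B)$. Then $Y\mapsto d\chi(Y)c$ is a derivation of $\fg$, and gives a nonzero element of $\cD'$.

Conversely, suppose $\cD'\ne0$. Then $C$ is nontrivial. A suitable coordinate of an element of $\cD'$ is a nonzero linear form on $\ft$, integral on $\Lambda$, which vanishes on $\fx+(\ft\cap[\fg,\fg])=\ft\cap(\fx+[\fg,\fg])$. Extend it to a linear form on $\fg$ vanishing on $\fx+[\fg,\fg]$. As $\Lambda$ maps onto $\pi_1(G)$, this form is the differential of a character $G\to\R/\Z$ that is nonzero on $\pi_1(G)$. The character factors through $B$, so $B$ is not simply connected.

Finally, $F_C(G)$ is the kernel of $\Aut(G)\to\Aut(C)$ and is open. So $\Aut(G)$ is almost connected if and only if (i) holds and $F_C(G)$ is almost connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{range}]
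Let $D$ be as in (iii)$_X$ and $Y\in\ft\cap[\fg,\fg]$. By Lemma~\ref{der}, $DY\in\fc\cap[\fg,\fg]$, which settles (b). (In a representation of $G$ the elements of $\fc\cap[\fg,\fg]$ act both semisimply and nilpotently, so this space is zero if the kernel is discrete.)

Choose an $\Ad(T)$-invariant Levi subalgebra $\fs$ \cite{M}, and write $Y=Y_s+Y_r$ with $Y_s\in\fs$ and $Y_r\in[\fg,\fr]$. Then $[Y_r,\fs]\subset\fs\cap\fr=0$. So $\ad Y_s$ agrees with $\ad Y$ on $\fs$, and $Y_s$ is a semisimple element of $\fs$ commuting with $Y$. Hence $\ad Y_r=\ad Y-\ad Y_s$ is semisimple on $\fg$. It is also nilpotent, so $Y_r\in\fz\cap[\fg,\fg]$. Now $DY_s=DY-DY_r$ is central, and by Whitehead's lemma it lies in the image of the semisimple operator $\ad Y_s$. Thus $DY_s=0$, and
\[
DY=DY_r\in\fc .
\]
In particular $D^2Y_r=0$, so $DY_r=D_nY_r$, where the derivation $D_n$ is the nilpotent part of $D$. This settles (c).

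In case (a) we may take $S$ to have Lie algebra $\fs$, and $S\ltimes R\to G$ is a finite covering. So $Y$ generates a relatively compact one-parameter subgroup of $S\ltimes R$. Projecting to $S$, we see that $Y_s$ generates one in $G$, and hence so does $Y_r$. As $Y_r$ is central it lies in $\fc$, and $DY_r=0$.

For the converse let $\tilde G=\tilde S\ltimes\tilde R$ be the simply connected group with Lie algebra $\fg$. Since $\Ad(\tilde S)$ has finite center, there is $\epsilon\in\tilde S$ of infinite order which is central in $\tilde G$. Since (c) fails, there are a derivation $D$ and $z_1,z_2\in\fz\cap[\fg,\fg]$ with $Dz_1=z_2\ne0$ and $Dz_2=0$. Subtracting an inner derivation, we may assume that $D\fs=0$. The elements $\gamma_1=\epsilon\exp z_1$ and $\gamma_2=\exp z_2$ generate a central subgroup $\Gamma\cong\Z^2$. It is discrete, because its projection to $\tilde S$ and its intersection $\langle\gamma_2\rangle$ with $\tilde R$ are discrete.

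Let $G=\tilde G/\Gamma$. The identity component of its center is $\fz/\Z z_2$, so $C$ is a circle and (i) holds. Since $\Gamma$ and $\exp\R z_2$ lie in $[\tilde G,\tilde G]$, the quotient $G/\overline{[G,G]}C$ is the vector group $\tilde G/[\tilde G,\tilde G]$, and (ii) holds. The automorphism $\exp D$ of $\tilde G$ fixes $\gamma_2$ and sends $\gamma_1$ to $\gamma_1\gamma_2$. It descends to $G$ and has infinite order on $\pi_1(G)=\Gamma$. So $\Aut(G)$ is not almost connected.
\end{proof}

\section{Examples and concluding remarks}

\subsection{A group satisfying (i) and (ii) with $\Aut(G)$ not almost algebraic}\label{ex:eight}
Let $\tilde S$ be the universal covering group of $\SL(2,\R)$, and $\epsilon$ a generator of its center. Let $N$ be the simply connected nilpotent group whose Lie algebra has basis $x,y_1,y_2,z_1,z_2$, with nonzero brackets $[x,y_1]=z_1$ and $[x,y_2]=z_2$. Put
\[
\gamma_1=(\epsilon,\exp z_1),\qquad\gamma_2=(1,\exp z_2),\qquad G=(\tilde S\times N)/\langle\gamma_1,\gamma_2\rangle .
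\]
The center of $G$ is $\R\times\R/\Z$, so $C$ is a circle. The subgroup $[G,G]$ is closed and contains $C$, and $G/[G,G]\cong\R^3$. Thus (i) and (ii) hold. Consider the automorphism which is trivial on $\tilde S$, fixes $x,y_2,z_2$, and sends
\[
y_1\mapsto y_1+y_2,\qquad z_1\mapsto z_1+z_2 .
\]
It fixes $\gamma_2$ and sends $\gamma_1$ to $\gamma_1\gamma_2$, so it descends to $G$. Its powers act differently on $\pi_1(G)$, and therefore lie in different components of $\Aut(G)$.

This automorphism fixes $C$ pointwise, so the example applies to the sufficiency assertions of both Theorem 1.1 and Theorem 1.5 of \cite{DS}. The step that fails is the inclusion $\ker\eta\subset\tilde Q\tilde C$ in the proof of \cite[Corollary 3.3]{DS}: here $\tilde Q\tilde C=\tilde S\times\exp\R z_2$ does not contain $\gamma_1$. In this example we also have $T\cap R=C$. So finiteness of the group of restrictions to $T\cap R$, the criterion reported in \cite[\S\,2.2]{D-surv}, is not sufficient either in the form stated there.

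No example has smaller dimension. By Proposition~\ref{range} an example must have $\dim\fs\ge3$ and $\dim\fz'\ge2$, where $\fz'=\fz\cap[\fg,\fg]$. We have $\fz'\subset[\fs,\fr]+[\fr,\fr]$, and projecting to the $\fs$-invariants gives $\fz'\subset[\fr,\fr]$. So $\dim[\fr,\fr]\ge2$, which forces $\dim\fr/\fz'\ge3$. Hence $\dim\fg\ge8$.

\subsection{The role of the eigenvalues}
Let $N$ be the product of two real $3$-dimensional Heisenberg groups, and $G=N/\Lambda$ with $\Lambda$ a lattice in the center $\R^2$. The derivations induce exactly the diagonal matrices on $\R^2$. Those preserving $\Lambda$ span a $\Q$-algebra isomorphic to $\Q$, to $\Q\times\Q$, or to a real quadratic field. In the first two cases all eigenvalues are rational, and $\Aut(G)$ is almost algebraic. In the third case it is not, and by Theorem~\ref{general}(1) the group of components is virtually infinite cyclic.

If $N$ is instead the complex Heisenberg group, viewed as a real group, the derivations act on the center $\C$ by complex scalars. A scalar preserving a lattice may be irrational, but its real part is half an integer. So $\Aut(N/\Lambda)$ is almost algebraic for every lattice $\Lambda$ in the center, although the two Lie algebras have the same complexification.

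\subsection{Disconnected groups}
Let $p$ be an odd prime, $\Lambda=\Z[e^{2\pi i/p}]$, and $G=\Z/p\ltimes(\Lambda\otimes\R)/\Lambda$, with a generator acting by $e^{2\pi i/p}$. For trivial $X$, the set $\cD_X$ consists of the multiplications by elements of $\Lambda$. By Theorem~\ref{general}(3), $\Aut(G)$ is almost connected exactly when $p=3$, whereas $\Aut(G^0)=\GL_{p-1}(\Z)$ never is. Commutation with $\Ad(K)$ thus cannot be omitted from the definition of $\cD_X$ when $G$ is disconnected.

\end{document}
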